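# Primal-dual algorithms over partially asynchronous message-passing architectures: how much strong convexity is needed?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Vũ–Condat and Arrow–Hurwicz–Uzawa iterations in a network whose agents read outdated primal and dual variables and update at different frequencies. For problems coupled through linear mappings, Latafat and Patrinos proved convergence under bounded delays when the local costs are strongly convex *and* the composite terms are smooth. They left partial asynchrony open. We show that *either* hypothesis suffices, also under partial asynchrony. The primal-dual sequence has finite length, a last-iterate $o(1/k)$ rate holds, and convergence is linear for piecewise linear-quadratic problems. Without either hypothesis a delay of one step can cause divergence, and the strong convexity terms in our stepsize conditions are tight up to absolute constants. Merely convex problems are nevertheless solved by the same iterations after a local change of formulation. The analysis rests on a geometric fact: in finite dimensions, approximate projections onto nested convex sets travel a finite distance.

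## 1. Introduction

The subject of this paper is the problem

$$\operatorname*{minimize}_{x=(x_1,\dots,x_m)}\quad f(x)+\sum_{i=1}^m\big(g_i(x_i)+h_i(L_{i\bullet}x)\big),\tag{1}$$

posed on Euclidean spaces. All functions are convex, $f$ is smooth, and $L_{i\bullet}$ is the $i$-th block row of a matrix $L=(L_{ij})$. Agent $i$ owns $g_i$, $h_i$, the block $x_i$ and a dual block $u_i$. Following Latafat and Patrinos [1], we call the coupling *partial* if $L$ is block-diagonal and *total* otherwise.

In a message-passing architecture, agent $i$ sees a sequence $(w^k)$ only through the outdated vectors

$$w^k[i]=\big(w_1^{\tau^i_1(k)},\dots,w_m^{\tau^i_m(k)}\big).$$

We adopt the partially asynchronous protocol of [2, §7]. Delays may differ from one transmitted variable to another. Both delays and activations may depend on the iterates.

**Assumption 1.** There are integers $B\ge0$ and $Q\ge1$ such that:

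1. $\max\{k-B,0\}\le\tau^i_j(k)\le k$ and $\tau_i^i(k)=k$ for all $i,j,k$;
2. every agent is active at least once in any $Q$ consecutive iterations.

The deterministic results of [1] concern $Q=1$ and strongly convex $g_i$. For partial coupling they establish convergence of the Vũ–Condat method [3, 4]. For total coupling they use an Arrow–Hurwicz–Uzawa (AHU) method [5] and also require smooth $h_i$. Partial asynchrony is stated there as an open problem.

The closest later result we know is that of Bianchi, Ananduta and Grammatico [6] on partially asynchronous dual ascent. It allows nonlinear constraints, but needs a separable strongly convex cost, exact local minimization, and Slater and rank conditions. Its conclusion is convergence of the primal sequence. Other approaches keep the dual variables synchronized [7], use a global coordination step [8], or assume random activations independent of the delays [9]. Divergence caused by asynchrony or delays has been exhibited for other saddle-point schemes in [7, 10].

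Even for the partially asynchronous (proximal) gradient method, the results we know on convergence of the whole sequence use an error bound [11] or the Kurdyka–Łojasiewicz (KL) inequality [12]. Similar hypotheses appear in the theory of abstract descent methods [13, 14], and convex functions need not be KL [15]. We need none of them.

### 1.1. Motivating examples

In resource allocation and in predictive control with coupled constraints, the $g_i$ are strongly convex and the $h_i$ are indicators. In the lasso and in $\ell_1$-regularized logistic regression, the $h_i$ are smooth and the $g_i$ are not strongly convex. Both classes have total coupling and lie outside the theory of [1]. They are covered by Section 3. Linear programs and basis pursuit have neither property and are covered by Section 4.2.

### 1.2. Main contributions

- Both iterations converge under total coupling and partial asynchrony if the $g_i$ are strongly convex *or* the $h_i$ are smooth (Theorem 3.3). Solutions need not be unique. Sublinear and linear rates are given in Theorem 3.4.
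- Both iterations can diverge when neither hypothesis holds. The same examples show that the dependence of the stepsizes on $B$, $Q$ and the modulus of strong convexity has the right order (Theorem 4.1).
- Applied to a lifted problem, the iterations solve merely convex problems under partial asynchrony, with constant stepsizes and without timestamps or waiting (Theorem 4.2). The price is an epigraphical projection in place of a proximal step.
- Descent sequences of convex functions have finite length without the KL inequality (Lemmas 1.1 and 1.2). This replaces the quasi-Fejér argument of [1]. It also gives convergence of the partially asynchronous proximal gradient method for every solvable convex problem (Corollary 3.5).

### 1.3. Notation and preliminaries

A function $\phi$ is $\mu$-convex if $\phi-\frac\mu2\|\cdot\|^2$ is convex, and $\phi^*$ denotes its conjugate. We write $\|v\|_P^2=\langle v,Pv\rangle$ and $[t]_+=\max\{t,0\}$. The $i$-th block column of $L$ is $L_{\bullet i}$. For any sequence, $\Delta w^k=w^{k+1}-w^k$, with $\Delta w^k=0$ for $k<0$.

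Let $z^k=(x^k,u^k)$ be the iterates, and put

$$W=B+Q,\qquad \delta_k^2=\sum_{t=k-W}^{k-1}\|\Delta z^t\|^2 .$$

The following notation keeps track of the memory terms customary in delayed Lyapunov functions (see [1, 16]). For real sequences we write $a_k\preceq b_k$ if there are a constant $C$ and numbers $0\le R_k\le C\delta_k^2$ such that

$$a_k\le b_k+R_k-R_{k+1}\qquad(k\ge Q).$$

Such relations can be chained, added and multiplied by nonnegative constants. The choice $R_k=\sum_{t=k-s}^{k-1}\|\Delta z^t\|^2$ gives

$$\|\Delta z^{k-s}\|^2\preceq\|\Delta z^k\|^2\qquad(0\le s\le W).\tag{2}$$

A sequence of vectors $(v^k)$ has *gain* $\kappa$ if $\|v^k\|^2\le\sum_{s=0}^{W-1}\lambda_s\|\Delta z^{k-s}\|^2$ for constants $\lambda_s\ge0$ with $\sum_s\lambda_s\le\kappa^2$. By Cauchy–Schwarz, gains add when sequences are added. By (2) and Young's inequality, gain $\kappa$ implies

$$\|v^k\|\le\kappa\delta_{k+1},\qquad \|v^k\|^2\preceq\kappa^2\|\Delta z^k\|^2,\qquad \|v^k\|\|\Delta z^k\|\preceq\kappa\|\Delta z^k\|^2.\tag{3}$$

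The next two lemmas are proved in Appendix A.

**Lemma 1.1.** *Let $C_0\supseteq C_1\supseteq\cdots$ be closed convex subsets of $\mathbb R^d$ with a common point, and let $c\in(0,1]$. Suppose that $y^k\in C_k$ and*

$$c\|y^{k+1}-y^k\|\le\operatorname{dist}(y^k,C_{k+1})\quad\text{for all }k.$$

*Then $\sum_k\|y^{k+1}-y^k\|<\infty$.*

For $c=1$ the sequence is self-contracted and the result is known [17, 18]. Extensions of self-contractedness to other norms [19] and to a relaxation with a dimension-dependent threshold [20] have also been studied. For our purpose it is essential that $c$ be arbitrary.

**Lemma 1.2.** *Let $\phi$ be a proper closed convex function on a Euclidean space that attains its minimum. Suppose that $q^k\in\operatorname{dom}\phi$, $s_k\ge0$ and $a,b>0$ satisfy, for all $k$,*

$$\phi(q^{k+1})+s_{k+1}^2\le\phi(q^k)+s_k^2-a(s_k+s_{k+1})^2,\tag{4}$$

$$\|\Delta q^k\|+\operatorname{dist}(0,\partial\phi(q^k))\le b(s_k+s_{k+1}).\tag{5}$$

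*Then $\sum_ks_k<\infty$.*

## 2. Problem setup

Let $g(x)=\sum_ig_i(x_i)$ and $h(v)=\sum_ih_i(v_i)$. For $z=(x,u)$ define

$$S(z)=(\nabla f(x)+L^\top u,\,-Lx),\qquad T(z)=\big(\partial g(x)\times\partial h^*(u)\big)+S(z).$$

The set of primal-dual solutions is $\mathcal S=T^{-1}(0)$.

**Assumption 2.**

1. The $g_i$ and $h_i$ are proper closed convex. Each $g_i$ is $\mu_g$-convex and each $h_i^*$ is $\mu_h$-convex, where $\mu_g,\mu_h\ge0$.
2. $f$ is convex and $\nabla f$ is $\beta$-Lipschitz continuous.
3. $\|\nabla_if(x)-\nabla_if(x')\|\le\bar\beta_i\|x-x'\|$ whenever $x_i=x_i'$.
4. $\mathcal S\neq\emptyset$.

Item 3 only names constants, since $\bar\beta_i=\beta$ is always admissible. Having $\mu_h>0$ means that each $\nabla h_i$ is $1/\mu_h$-Lipschitz continuous.

Let $\mathcal N_i$ be the set of $j\ne i$ such that $\nabla_if$ depends on $x_j$. We measure the coupling by

$$\bar\beta^2=\max_j\sum_{i:\,j\in\mathcal N_i}\bar\beta_i^2,\qquad \ell_0=\max_i\|L_{ii}\|,\qquad \ell=\max_{|\vartheta_{ij}|\le1,\ \vartheta_{ii}=0}\big\|(\vartheta_{ij}L_{ij})_{i,j}\big\|.$$

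Then $\bar\beta^2\le\sum_i\bar\beta_i^2$, both $\ell_0^2$ and $\ell^2$ are at most $\sum_i\|L_{\bullet i}\|^2$, and $\|L\|\le\ell_0+\ell$.

> **Algorithm 1** (partially asynchronous primal-dual iteration)
>
> **Initialize:** arbitrary $x^0,u^0$, stepsizes $\gamma,\sigma>0$, and $\theta\in\{0,1\}$.
>
> **For** $k=0,1,\dots$, idle agents keep their variables and each active agent $i$ computes
>
> $$x_i^{k+1}=\operatorname{prox}_{\gamma g_i}\big(x_i^k-\gamma L_{\bullet i}^\top u^k[i]-\gamma\nabla_if(x^k[i])\big),$$
>
> $$u_i^{k+1}=\operatorname{prox}_{\sigma h_i^*}\big(u_i^k+\sigma L_{i\bullet}\tilde x^k[i]\big),$$
>
> where $\tilde x^k=x^k+2\theta(x^{k+1}-x^k)$. New values are sent to the agents that use them.

The choice $\theta=1$ is the Vũ–Condat method and $\theta=0$ is the AHU method. For $Q=1$ this includes Algorithms 1 and 2 of [1].

The substitution $x=\sqrt\gamma\,x'$, $u=\sqrt\sigma\,u'$ turns the iteration into one with unit stepsizes, and transforms the data by

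$$(\beta,\bar\beta,L,\mu_g,\mu_h)\longmapsto(\gamma\beta,\ \gamma\bar\beta,\ \sqrt{\gamma\sigma}L,\ \gamma\mu_g,\ \sigma\mu_h).\tag{6}$$

Agent-dependent stepsizes are covered by making this substitution blockwise.

## 3. The case of one-sided strong convexity

The stepsize condition involves three quantities that are invariant under (6):

$$\begin{aligned}
\nu&=\max\{\gamma\mu_g,\ \sigma\mu_h\},\\
\epsilon&=\gamma B\bar\beta+\sqrt{\gamma\sigma}\,\big((B+1)\ell+(1-\theta)\ell_0\big),\\
\rho&=\gamma(\beta+B\bar\beta)+\sqrt{\gamma\sigma}\,\big((B+1)\ell+\ell_0\big).
\end{aligned}$$

**Assumption 3** (stepsize condition). We have $\nu>0$, and one of the following holds:

$$\text{(a)}\quad Q=1\quad\text{and}\quad\rho+\frac{\epsilon}{\sqrt\nu}<1;$$

$$\text{(b)}\quad Q\le B+1\ \text{ or }\ L=0,\quad\text{and}\quad\rho+\frac{7\sqrt{Q\gamma\sigma}\,\|L\|}{\nu}<1.$$

Since $B$ may be enlarged, (b) can be met whenever $\mu_g+\mu_h>0$. If $\mu_g>0$, take $\gamma(\beta+B\bar\beta)<1$ and then $\sigma$ small. If $\mu_h>0$, take any $\sigma$ and then $\gamma$ small.

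For common moduli and stepsizes, [1] requires $\gamma\big(\sigma\ell_0^2+\beta+\frac{B^2}{2\mu_g}\sum_i\bar\beta_i^2\big)<1$ under partial coupling ($\theta=1$). Under total coupling ($\theta=0$) it requires

$$\frac{\sigma(B+1)^2}{\mu_g}\sum_i\|L_{\bullet i}\|^2<1,\qquad \gamma\Big(\beta+\frac{B^2}{\mu_g}\sum_i\bar\beta_i^2+\frac{(B+1)^2}{2\mu_h}\sum_i\|L_{i\bullet}\|^2\Big)<1 .$$

If $\gamma\mu_g\le1$, the left side of (a) is at most $\gamma\beta+\theta\sqrt{\gamma\sigma}\ell_0+2\epsilon/\sqrt{\gamma\mu_g}$. Hence, if such a pair $(\gamma,\sigma)$ satisfies the conditions of [1] *with the term in $\mu_h$ deleted*, then $(\gamma/40,\sigma/40)$ satisfies (a). In this range, dropping smoothness of $h$ costs at most an absolute factor.

### 3.1. Descent inequalities

In the proofs of this section we use (6) to take $\gamma=\sigma=1$. Assumption 3 consists of strict inequalities, so we may also take $\beta>0$.

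The optimality conditions of the proximal steps give, for an active agent $i$,

$$\omega_i^{k+1}:=-\Delta z_i^k-\big(\nabla_if(x^k[i])+L_{\bullet i}^\top u^k[i],\ -L_{i\bullet}\tilde x^k[i]\big)\in\partial g_i(x_i^{k+1})\times\partial h_i^*(u_i^{k+1}).$$

For an idle agent set $\omega_i^{k+1}=\omega_i^k$. For $k\ge Q$ all blocks are defined, and

$$\zeta^k:=\omega^k+S(z^k)\in T(z^k).$$

Assign zero delays to idle agents and define, for all $i$,

$$\xi_i^k=\Big(\nabla_if(x^{k+1})-\nabla_if(x^k[i])+L_{\bullet i}^\top(u^{k+1}-u^k[i]),\ \ L_{i\bullet}(\tilde x^k[i]-x^{k+1})\Big).$$

Then

$$\zeta_i^{k+1}=\xi_i^k-\Delta z_i^k\quad\text{if $i$ is active at time }k.\tag{7}$$

**Lemma 3.1.** *Let Assumptions 1 and 2 hold, and put $c^k=(\nabla f(x^{k+1})-\nabla f(x^k),0)$.*

1. *We have $\xi^k=c^k+K\Delta z^k+e^k$, where $K$ is a fixed symmetric matrix with $\|K\|=\theta\ell_0$ and $(e^k)$ has gain $\epsilon$. In particular, $(\xi^k)$ has gain $\rho$.*
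2. *The sequence $(\zeta^{k+1})_{k\ge Q-1}$ has gain $\kappa_Q=(1+\rho)\sqrt Q+(Q-1)(\bar\beta+\ell)$.*

*Proof.* 1. By Assumption 2,

$$\|\nabla_if(x^k)-\nabla_if(x^k[i])\|\le\bar\beta_i\sum_{t=k-B}^{k-1}\big\|(\Delta x_j^t)_{j\in\mathcal N_i}\big\|.$$

By Minkowski's inequality, these differences stacked over $i$ have norm at most $\bar\beta\sum_{t=k-B}^{k-1}\|\Delta z^t\|$. They therefore have gain $B\bar\beta$.

For the linear terms, observe that

$$u_j^{k+1}-u_j^\tau=\sum_{t=\tau}^k\Delta u_j^t,\qquad \tilde x_j^\tau-x_j^{k+1}=(2\theta-1)\Delta x_j^\tau-\sum_{t=\tau+1}^k\Delta x_j^t .$$

Thus the off-diagonal blocks of $L$ contribute $\sum_{t=k-B}^k(L_{k,t}^\top\Delta u^t,\ L_{k,t}'\Delta x^t)$, where $L_{k,t}$ and $L'_{k,t}$ are matrices of the kind appearing in the definition of $\ell$. This has gain $(B+1)\ell$.

The diagonal blocks contribute $\big(L_{ii}^\top\Delta u_i^k,\,(2\theta-1)L_{ii}\Delta x_i^k\big)_i$, which has gain $\ell_0$. For $\theta=1$ this defines $K\Delta z^k$. For $\theta=0$ we include it in $e^k$ and set $K=0$. Finally, $(c^k)$ has gain $\beta$, and $\rho=\beta+\theta\ell_0+\epsilon$.

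2\. Let $t_i\in[k-Q+1,k]$ be the last activation of $i$ up to time $k$. By (7),

$$\zeta_i^{k+1}=(\xi^{t_i}-\Delta z^{t_i})_i+\big(S_i(z^{k+1})-S_i(z^{t_i+1})\big).$$

The first terms, stacked over $i$, have squared norm at most $\sum_{t=k-Q+1}^k\|\xi^t-\Delta z^t\|^2$. The bound in part 1 involves lags of at most $B$, so here the lags are at most $W-1$ and the gain is $(1+\rho)\sqrt Q$.

Since $z_i^{k+1}=z_i^{t_i+1}$, the second terms involve only increments of other agents. The estimates of part 1 bound their stacked norm by $(\bar\beta+\ell)\sum_{t=k-Q+2}^k\|\Delta z^t\|$. ∎

To treat both kinds of strong convexity together, set

$$(p,q,A,G,N)=\begin{cases}(x,\ u,\ f+g,\ h^*,\ L)&\text{if }\nu=\mu_g,\\ (u,\ x,\ h^*,\ f+g,\ -L^\top)&\text{otherwise.}\end{cases}$$

Then $A$ is $\nu$-convex, and the two components of $\zeta^k$ satisfy

$$\zeta_p^k\in\partial A(p^k)+N^\top q^k,\qquad \zeta_q^k\in\partial G(q^k)-Np^k .$$

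Define

$$\mathcal K(p,q)=A(p)+\langle Np,q\rangle-G(q),\qquad \phi(q)=A^*(-N^\top q)+G(q).$$

So $\phi$ is the dual cost in the first case and the primal cost in the second.

Let $\hat p(q)=\nabla A^*(-N^\top q)$ be the minimizer of $A+\langle N\cdot,q\rangle$. We have $\partial\phi(q)=\partial G(q)-N\hat p(q)$, so $\mathcal S$ consists of the pairs $(\hat p(q),q)$ with $q\in\operatorname{argmin}\phi$. Finally, let

$$E(p,q)=A(p)+\langle Np,q\rangle+A^*(-N^\top q),\qquad d^k=p^k-\hat p(q^k).$$

Write $\phi_k,\mathcal K_k,E_k$ for the values at the $k$-th iterate, so that $E_k=\mathcal K_k+\phi_k$. For $k\ge Q$, strong convexity of $A$ and the formula for $\partial\phi$ give

$$0\le E_k\le\frac{\|\zeta^k\|^2}{2\nu},\qquad\|d^k\|\le\frac{\|\zeta^k\|}\nu,\qquad \zeta_q^k+Nd^k\in\partial\phi(q^k).\tag{8}$$

Moreover, $\|\zeta^k\|\le\kappa_Q\delta_k$ by Lemma 3.1.

**Lemma 3.2.** *Under Assumptions 1–3 there is $a_0>0$ such that $\phi_{k+1}-\phi_k\preceq-a_0\|\Delta z^k\|^2$.*

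*Proof. Case (a).* The norm of the residual will provide descent in $p$, and the value of the Lagrangian will provide descent in $q$.

Let $P=I-K$, whose eigenvalues lie in $[1-\theta\ell_0,2]$, and let $H_k=\frac1\nu\|\zeta^k\|_{P^{-1}}^2$. All agents are active, so (7) reads $P\Delta z^k=e^k+c^k-\zeta^{k+1}$. Monotonicity of the subdifferentials and cocoercivity of $\nabla f$ yield

$$\begin{aligned}
\nu\|\Delta p^k\|^2+\tfrac1\beta\|c^k\|^2&\le\langle\zeta^{k+1}-\zeta^k,\Delta z^k\rangle\\
&=\langle\zeta^{k+1}-\zeta^k,\ P^{-1}(e^k+c^k-\zeta^{k+1})\rangle\\
&\le\tfrac12\|\zeta^k\|^2_{P^{-1}}-\tfrac12\|\zeta^{k+1}\|^2_{P^{-1}}+\tfrac12\|e^k+c^k\|_{P^{-1}}^2 .
\end{aligned}$$

Since $2(1-\theta\ell_0)\ge2(1-\rho)+\beta$, Cauchy–Schwarz bounds the last term by $\frac{\|e^k\|^2}{2(1-\rho)}+\frac{\|c^k\|^2}\beta$. By (3),

$$H_{k+1}-H_k\preceq-2\|\Delta p^k\|^2+\frac{\epsilon^2}{\nu(1-\rho)}\|\Delta z^k\|^2.\tag{9}$$

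Next, convexity in $p$ and concavity in $q$ give

$$\mathcal K_k+\langle\zeta_p^k,\Delta p^k\rangle\le\mathcal K(p^{k+1},q^k)\le\mathcal K_{k+1}+\langle\zeta_q^{k+1},\Delta q^k\rangle.$$

Using (7) and Young's inequality,

$$\begin{aligned}
\mathcal K_k-\mathcal K_{k+1}&\le\langle\Delta p^{k-1}-\xi_p^{k-1},\Delta p^k\rangle+\langle\xi_q^k-\Delta q^k,\Delta q^k\rangle\\
&\le\tfrac12\|\Delta p^{k-1}\|^2+\tfrac12\|\Delta p^k\|^2-\|\Delta q^k\|^2+\tfrac\rho2\|\Delta z^k\|^2+\tfrac1{2\rho}\big(\|\xi_p^{k-1}\|^2+\|\xi_q^k\|^2\big).
\end{aligned}$$

Shift the two terms of index $k-1$ by means of $R_k=\frac12\|\Delta p^{k-1}\|^2+\frac1{2\rho}\|\xi_p^{k-1}\|^2$, and then apply (3) to $\xi^k$. This gives

$$\mathcal K_k-\mathcal K_{k+1}\preceq\|\Delta p^k\|^2-\|\Delta q^k\|^2+\rho\|\Delta z^k\|^2.\tag{10}$$

The sum of (9) and (10) is

$$(H_{k+1}-\mathcal K_{k+1})-(H_k-\mathcal K_k)\preceq-\Big(1-\rho-\frac{\epsilon^2}{\nu(1-\rho)}\Big)\|\Delta z^k\|^2 ,$$

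and the bracket is positive by (a). Now $H_k-\mathcal K_k=\phi_k+(H_k-E_k)$. By (8), $H_k-E_k$ is nonnegative and at most a constant times $\delta_k^2$, so it can be absorbed in $R_k$.

*Case (b).* We use $\phi+E$, a sum of two optimality gaps of the type employed by Hong and Luo [21]. The function $E$ is $\nu$-convex in $p$. It is convex in $q$, with gradient $N(p-\hat p(q))$. Together with (8), this gives

$$\begin{aligned}
\phi_{k+1}-\phi_k&\le\langle\zeta_q^{k+1}+Nd^{k+1},\Delta q^k\rangle,\\
E_{k+1}-E(p^k,q^{k+1})&\le\langle\zeta_p^{k+1},\Delta p^k\rangle-\tfrac\nu2\|\Delta p^k\|^2,\\
E(p^k,q^{k+1})-E_k&\le\langle N(d^{k+1}-\Delta p^k),\Delta q^k\rangle .
\end{aligned}$$

Idle agents do not move, so (7) implies $\langle\zeta^{k+1},\Delta z^k\rangle=\langle\xi^k-\Delta z^k,\Delta z^k\rangle$. Adding the three inequalities and using (8), Young's inequality and (3), we obtain

$$\begin{aligned}
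(\phi_{k+1}+E_{k+1})-(\phi_k+E_k)&\le-\Big(1-\frac{\|L\|^2}{2\nu}\Big)\|\Delta z^k\|^2+\Big(\|\xi^k\|+\frac{2\|L\|}\nu\|\zeta^{k+1}\|\Big)\|\Delta z^k\|\\
&\preceq-\Big(1-\rho-\frac{\|L\|}\nu\big(2\kappa_Q+\tfrac12\|L\|\big)\Big)\|\Delta z^k\|^2 .
\end{aligned}$$

The last bracket is positive if $L=0$. If $Q\le B+1$, then $(Q-1)(\bar\beta+\ell)\le\rho<1$ and $\|L\|\le\rho<1$. Hence $2\kappa_Q+\frac12\|L\|\le7\sqrt Q$, and the bracket is positive by (b). By (8), $E_k$ can be absorbed in $R_k$. ∎

### 3.2. Convergence and rates

**Theorem 3.3.** *Under Assumptions 1–3, the sequence generated by Algorithm 1 satisfies*

$$\sum_{k=0}^\infty\|z^{k+1}-z^k\|<\infty$$

*and converges to a point $z^\star=(x^\star,u^\star)\in\mathcal S$.*

*Proof.* By (2), $\delta_k^2+\delta_{k+1}^2\preceq2W\|\Delta z^k\|^2$. With $a_1=a_0/(4W)$, Lemma 3.2 therefore provides $0\le R_k\le C\delta_k^2$ such that

$$\phi_{k+1}+R_{k+1}\le\phi_k+R_k-2a_1(\delta_k^2+\delta_{k+1}^2)\qquad(k\ge Q).$$

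Define $s_k\ge0$ by $s_k^2=R_k+a_1\delta_k^2$. Then $a_1\delta_k^2\le s_k^2\le(C+a_1)\delta_k^2$ and

$$\phi_{k+1}+s_{k+1}^2\le\phi_k+s_k^2-a_1(\delta_k^2+\delta_{k+1}^2).$$

This implies (4) for some $a>0$. Condition (5) follows from $\|\Delta q^k\|\le\delta_{k+1}$, (8) and $\|\zeta^k\|\le\kappa_Q\delta_k$. The function $\phi$ has a minimizer because $\mathcal S\ne\emptyset$.

Lemma 1.2 now gives $\sum_k\delta_k<\infty$, so $(z^k)$ has finite length and a limit $z^\star$. Since $\zeta^k\in T(z^k)$, $\zeta^k\to0$ and the graph of $T$ is closed, $z^\star\in\mathcal S$. ∎

**Theorem 3.4** (rates). *Let Assumptions 1–3 hold.*

1. *If $\gamma\mu_g\ge\sigma\mu_h$, then $\|x^k-x^\star\|^2$ and the dual suboptimality of $u^k$ are $o(1/k)$. Otherwise, $\|u^k-u^\star\|^2$ and the primal suboptimality of $x^k$ are $o(1/k)$.*
2. *If $\operatorname{dist}(z,\mathcal S)\le C\operatorname{dist}(0,T(z))$ for some $C$ and all $z$ near $z^\star$, then $z^k\to z^\star$ $R$-linearly.*

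*Proof.* Let $V_k=\phi_k-\min\phi+s_k^2$, so that $V_k-V_{k+1}\ge as_k^2$. The subgradient in (8) has norm $O(s_k)$. By convexity,

$$V_k\le\varepsilon_ks_k,\qquad\text{where }\ \varepsilon_k=C'\operatorname{dist}(z^k,\mathcal S)+s_k\to0$$

for a constant $C'$. If some $V_k$ vanishes, the sequence is eventually constant. Otherwise

$$\frac1{V_{k+1}}-\frac1{V_k}\ge\frac{V_k-V_{k+1}}{V_k^2}\ge\frac a{\varepsilon_k^2}\to\infty,$$

so $V_k=o(1/k)$. Strong convexity and the saddle-point inequality give

$$\tfrac\nu2\|\hat p(q^k)-p^\star\|^2\le\mathcal K(p^\star,q^k)+\phi_k\le\phi_k-\min\phi .$$

Also $\|d^k\|^2=O(s_k^2)=O(V_k)$. This proves part 1.

In part 2, $\operatorname{dist}(z^k,\mathcal S)=O(\|\zeta^k\|)=O(s_k)$. Hence $V_k=O(s_k^2)=O(V_k-V_{k+1})$, so $V_k$ decays geometrically, and so does $\|\Delta z^k\|$. ∎

The hypothesis of part 2 holds if $\mu_g\mu_h>0$, because $T$ is then strongly monotone. By Robinson's theorem [22], it also holds whenever the graph of $T$ is a finite union of polyhedra. This covers quadratic $f$ with piecewise linear-quadratic $g_i$ and $h_i$. Examples are the lasso and the formation control problem for which a linear rate was observed numerically in [1].

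Taking $L=0$ and $h_i=\frac12\|\cdot\|^2$ gives a result for primal methods.

**Corollary 3.5.** *Let $f$ and $g$ be as in Assumption 2, with $\mu_g=0$ allowed, and suppose that $f+g$ has a minimizer. If Assumption 1 holds and $\gamma(\beta+B\bar\beta)<1$, then the partially asynchronous iteration*

$$x_i^{k+1}=\operatorname{prox}_{\gamma g_i}\big(x_i^k-\gamma\nabla_if(x^k[i])\big)$$

*has finite length and converges to a minimizer. Its suboptimality is $o(1/k)$.*

## 4. The case of no strong convexity

### 4.1. Divergence and tightness of the stepsizes

The examples below are weakly damped oscillators that gain energy from the delays or from the activation pattern. In the first and third, the mechanism is classical parametric resonance.

We take two agents with scalar variables, $g_i(x)=\frac{\mu_g}2x^2$ and $h_i^*(u)=\frac{\mu_h}2u^2$. In every example $0\in\mathcal S$. We state the result for $\gamma=\sigma=1$, and (6) transfers it to arbitrary stepsizes.

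**Theorem 4.1.** *There is an absolute constant $\eta\in(0,1)$ with the following property. For $\theta\in\{0,1\}$, in each case below Algorithm 1 has an unbounded run that satisfies Assumption 1 with nondecreasing $\tau^i_j$.*

1. *(Partial coupling.) $Q=1$, $B\ge1$, $0<\alpha\le\eta/B$, $\mu_g,\mu_h\le\eta^2\alpha^2$, and*
$$f(x)=\tfrac{\alpha}{2B}(x_1-x_2)^2,\qquad L=\eta\alpha I.$$
2. *(Total coupling.) The same parameters, with*
$$f=0,\qquad L=\eta\alpha I+\frac\alpha B\begin{pmatrix}-1&1\\1&-1\end{pmatrix}.$$
3. *(No delays.) $Q\ge2$, $0<\alpha\le\eta$, $\mu_g\le\eta\alpha$, $Q\mu_h\le\eta\alpha$, $f=0$, and the only nonzero entry of $L$ is $L_{21}=\alpha/\sqrt Q$.*

*Proof.* All constants in $O(\cdot)$ are absolute, and $\eta$ is taken sufficiently small.

*A growth criterion.* Let $0<\omega\le1/100$ and $\lambda>0$. Let $\psi\ge0$ be a function on the circle that is at least $1/4$ on an arc of length $\pi/3$. Suppose that nonzero complex numbers $w^k$ satisfy, for all large $k$,

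$$\arg\frac{w^{k+1}}{w^k}\in\Big[\frac\omega2,3\omega\Big],\qquad\log\Big|\frac{w^{k+1}}{w^k}\Big|\ge\lambda\Big(\psi(\arg w^k)-\frac1{200}\Big).\tag{11}$$

Each full turn takes at most $13/\omega$ steps, and at least $1/(3\omega)$ of them start in the arc. Since $\frac1{12}>\frac{13}{200}$, it follows that $|w^k|\to\infty$.

*Cases 1 and 2.* Start both agents at $(x_i,u_i)=(1,0)$ and give them the same delay $d_k$. The delay acts only on $x$ in case 1 and only on $u$ in case 2. The agents then share a state $w^k=x^k+\mathrm iu^k$. With $\omega=\eta\alpha$, it obeys

$$(1+\mu_g)x^{k+1}=x^k-\omega u^k+\chi_k,\qquad(1+\mu_h)u^{k+1}=u^k+\omega\tilde x^k .$$

Here $\chi_k=-\frac\alpha B(x^k-x^{k-d_k})$ in case 1, and $\chi_k=\frac\alpha B(u^k-u^{k-d_k})$ in case 2. Note that $B\omega\le\eta^2$ and $\mu_g,\mu_h\le\omega^2$.

We show by induction that $|\Delta w^k|\le2\omega|w^k|$. If this holds before time $k$, then for $[k-B]_+\le t\le k$ we have $|w^t|\le2|w^k|$ and $|w^t-w^k|\le4B\omega|w^k|$. Hence $|\chi_k|\le4\alpha\omega|w^k|$ and

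$$w^{k+1}=(1+\mathrm i\omega)w^k+\chi_k+O(\omega^2|w^k|)=(1+\mathrm i\omega)w^k+O(\eta\omega|w^k|).\tag{12}$$

This closes the induction and proves the first condition in (11).

Summing the second form of (12) gives $w^k-w^{k-d_k}=\mathrm i\omega d_kw^k+O(\eta B\omega|w^k|)$. The first form gives $\log|w^{k+1}/w^k|=x^k\chi_k/|w^k|^2+O(\omega^2)$. Since $\omega^2=\eta\alpha\omega$,

$$\log\Big|\frac{w^{k+1}}{w^k}\Big|=\alpha\omega\Big(\frac{d_k}B\,\frac{X_k}{|w^k|^2}+O(\eta)\Big),\qquad X_k=\begin{cases}x^ku^k&\text{in case 1,}\\(x^k)^2&\text{in case 2.}\end{cases}$$

In case 2 take $d_k=\min\{k,B\}$. Then (11) holds with $\psi=\cos^2$.

In case 1 take $d_k=\min\{d_{k-1}+1,B\}$ if $x^ku^k>0$, and $d_k=0$ otherwise. If $0<d_k<B$, then $x^{k-d_k}u^{k-d_k}\le0$, so $x^ku^k=O(B\omega|w^k|^2)$. Thus for every $k$,

$$\tfrac{d_k}Bx^ku^k=[x^ku^k]_++O(\eta|w^k|^2),$$

and (11) holds with $\psi=[\cos\cdot\sin]_+$.

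*Case 3.* Start with $x_1=1$ and all other variables zero. Put $x=x_1$ and $y=u_2/\sqrt Q$, and let $w^n=x+\mathrm iy$ at time $nQ$.

Agent 2 is always active. Agent 1 is active at time $nQ$, and also at time $nQ+1$ if $xy<0$ at time $nQ$. Let $b_n\in\{0,1\}$ indicate this extra activation. The two updates are

$$(1+\mu_g)x^+=x-\alpha y,\qquad(1+\mu_h)y^+=y+\tfrac\alpha Q\tilde x .$$

During a block of $Q$ iterations, $x$, $\tilde x$ and $y$ stay within $O(\alpha|w^n|)$ of the corresponding coordinates of $w^n$. Therefore

$$w^{n+1}=(1+\mathrm i\alpha)w^n-b_n\alpha\operatorname{Im}w^n+O(\eta\alpha|w^n|).$$

With $\vartheta=\arg w^n$, the argument increases by $\alpha(1+b_n\sin^2\vartheta+O(\eta))$. The logarithm of the modulus increases by $\alpha([-\cos\vartheta\sin\vartheta]_++O(\eta))$. So (11) holds with $\omega=\lambda=\alpha$. ∎

We draw three consequences, using (6).

*Strong convexity cannot be removed from Theorem 3.3.* Let $\mu_g=\mu_h=0$ and $B=1$. For any $\gamma,\sigma>0$, case 1 gives a divergent, partially coupled problem with arbitrarily small $\beta$ and $\|L\|$. Case 2 gives one fixed totally coupled problem on which all stepsizes with $\gamma\sigma\le\eta^2$ fail.

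*Condition (a) has the right order.* In cases 1 and 2 we have $\epsilon\le\rho\le4\alpha$. With $\nu=\eta^2\alpha^2$, divergence occurs although $\epsilon/\sqrt\nu\le4/\eta$ and $\rho$ is arbitrarily small. This holds for every $B\ge1$, and separately for coupling through $f$ and through $L$. In particular, the term $B^2\bar\beta^2/\mu_g$ found in [1] is necessary up to an absolute factor.

*Condition (b) has the right order.* In case 3 take $\mu_g=\eta\alpha$ and use the delay bound $B=Q-1$. Then $\sqrt Q\|L\|/\nu=1/\eta$, while $\rho\to0$ as $\alpha\to0$. So for every $Q\ge2$ the last term in (b) can be reduced by at most an absolute factor.

### 4.2. A lifted variant

Theorem 4.1 concerns Algorithm 1 applied directly to (1). We now rewrite a merely convex problem, on the same communication graph, so that its composite terms become smooth.

Assume $f=0$. This can always be arranged by moving $f$ into the terms $h_i\circ L_{i\bullet}$. The move needs no new links if $f$ is a sum of convex terms, each involving one agent and its neighbors. In general one agent must take over $f$ and be linked to all the blocks on which $f$ depends.

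We start from the classical description of primal-dual solutions by a zero duality gap. That condition is global, and we distribute it by means of scalar transfers between neighbors. For $i\neq j$ write $i\sim j$ if $L_{ij}\ne0$ or $L_{ji}\ne0$. Agent $i$ holds $w_i=(x_i,y_i,v_i,u_i,t_i,\pi_i)$, where $t_i,\pi_i\in\mathbb R$. Define

$$Z_i=\{w_i\mid g_i(x_i)+g_i^*(y_i)+h_i(v_i)+h_i^*(u_i)\le t_i\},$$

$$M_{i\bullet}w=\Big(L_{i\bullet}x-v_i,\ \ L_{\bullet i}^\top u+y_i,\ \ t_i-\sum_{j\sim i}(\pi_i-\pi_j)\Big).$$

With $\iota_{Z_i}$ the indicator of $Z_i$, the lifted problem is

$$\operatorname*{minimize}_w\quad\sum_{i=1}^m\Big(\iota_{Z_i}(w_i)+\tfrac12\|M_{i\bullet}w\|^2\Big).\tag{13}$$

It has the form (1) with $\mu_h=1$. Its primal proximal step is a projection onto the epigraph of a sum of local functions.

**Theorem 4.2.** *Let Assumptions 1 and 2 hold with $f=0$ and $Q\le B+1$, allowing $\mu_g=\mu_h=0$. Apply Algorithm 1 to (13) with $\sigma=1$ and*

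$$\sqrt\gamma\,\big(\ell_0+(B+1)\ell+7\sqrt Q\|M\|\big)<1,$$

*where $\ell_0$ and $\ell$ are computed for $M$. Then $(w^k)$ has finite length, and its components $(x^k,u^k)$ converge to a primal-dual solution of (1). Moreover,*

$$\|Lx^k-v^k\|+\|L^\top u^k+y^k\|+\big[g(x^k)+g^*(y^k)+h(v^k)+h^*(u^k)\big]_+=o(1/\sqrt k).$$

*Proof.* Given $(x,u)\in\mathcal S$, put $y=-L^\top u$, $v=Lx$ and $t_i=\langle x_i,y_i\rangle+\langle v_i,u_i\rangle$. The inequalities defining the $Z_i$ hold by the Fenchel–Young equality. The $t_i$ sum to zero on each connected component of the graph, so $t$ lies in the range of the graph Laplacian. Hence some $\pi$ gives $Mw=0$. Thus (13) has optimal value zero and the primal-dual solution $(w,0)$.

Conversely, let $w\in\prod_iZ_i$ and $Mw=0$. Then

$$0=\sum_it_i\ge g(x)+g^*(y)+h(v)+h^*(u)\ge\langle x,y\rangle+\langle v,u\rangle=0 .$$

Equality in Fenchel–Young gives $-L^\top u\in\partial g(x)$ and $Lx\in\partial h^*(u)$, that is, $(x,u)\in\mathcal S$.

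The stepsizes satisfy Assumption 3(b) for (13) with $\nu=1$. Theorem 3.3 gives finite length and convergence, and Theorem 3.4 gives $\|Mw^k\|^2=o(1/k)$. For $k\ge Q$ we have $w^k\in\prod_iZ_i$, so the expression in square brackets is at most $\sum_it_i^k\le\sqrt m\,\|Mw^k\|$. ∎

## 5. Conclusions

Strong convexity on one side of the saddle-point problem suffices for the Vũ–Condat and AHU iterations to tolerate total coupling, bounded delays and unequal update frequencies. Without it, no stepsize rule based on upper bounds for the Lipschitz constants and delays is safe, but the same iterations converge on a lifted problem.

Some limitations remain. The proof of convergence is finite-dimensional, although the stepsizes do not depend on the dimension. Tightness is shown for small moduli and only up to constants. The lifted method uses epigraphical projections and no longer treats $f$ by gradient steps. We do not know whether a method without timestamps or waiting can attain the conclusion of Theorem 4.2 with constant stepsizes and only proximal and gradient evaluations.

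## Appendix A. Proofs of the finite length lemmas

The averaging over directions below is in the spirit of the mean width argument of [17, 18]. We combine it with an induction on the approximate dimension of the set of separating normals.

### Proof of Lemma 1.1

Translate so that $0\in\bigcap_kC_k$. Deleting null steps preserves the hypotheses, so we may assume that $\Delta y^k\ne0$ for all $k$. Projecting $y^k$ onto $C_{k+1}$ gives a unit vector $n_k$ with

$$\langle n_k,y-y^k\rangle\ge c\|\Delta y^k\|\qquad(y\in C_{k+1}).\tag{14}$$

For a finite nonempty interval of indices $I$, put

$$|I|=\sum_{k\in I}\|\Delta y^k\|,\qquad C_I=C_{1+\max I},\qquad N_I=\operatorname{conv}\big(\{0\}\cup\{n_k\mid k\in I\}\big).$$

Call $I$ *$\kappa$-good* if there are $j\in I$ and $n\in N_I$ such that

$$\langle n,y-y^j\rangle\ge\kappa|I|\qquad(y\in C_I).$$

Singletons are $c$-good by (14). If a subinterval $J\subseteq I$ is $\kappa$-good and $|J|\ge|I|/2$, then $I$ is $\kappa/2$-good.

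**Claim.** For $p=0,\dots,d$ there are $\eta_p,\kappa_p\in(0,1)$ with the following property. Call $I$ *$p$-flat* if all $n_k$, $k\in I$, lie within distance $\eta_p$ of one linear subspace of dimension at most $p$. Then every $p$-flat interval is $\kappa_p$-good.

For $p=0$ take $\eta_0=\kappa_0=1/2$, so that no interval is $0$-flat. For the induction step, set

$$\eta=\eta_{p-1},\quad\kappa=\min\{\kappa_{p-1},c\},\quad\lambda=\Big(\frac{\kappa\eta}{32p}\Big)^p,\quad\eta_p=\frac{\kappa\lambda}{64},\quad\kappa_p=\frac{\kappa\lambda}{32}.$$

Let $I$ be $p$-flat with respect to a subspace $V$ of dimension $p$, and let $\Pi$ be the orthogonal projection onto $V$.

*Step 1: decomposition.* From left to right, split $I$ into shortest intervals $J_1,\dots,J_s$ that are not $(p-1)$-flat, followed by a remainder that is empty or $(p-1)$-flat. If the remainder has length at least $|I|/2$, then $I$ is $\kappa/2$-good and we are done. So assume $\sum_r|J_r|\ge|I|/2$.

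*Step 2: each piece has many separating directions.* Fix $J=J_r$. It is the union of its last index and an interval that is empty or $(p-1)$-flat. One of the two carries at least half its length, so $J$ is $\kappa/2$-good. Let $j_r\in J$ and $n\in N_J$ witness this.

Since $J$ is not $(p-1)$-flat, we can successively choose $k_1,\dots,k_p\in J$ such that each $n_{k_i}$ has distance greater than $\eta$ from the span of $\Pi n_{k_1},\dots,\Pi n_{k_{i-1}}$. Then $\Pi n_{k_i}$ has distance at least $\eta-\eta_p\ge\eta/2$ from that span. Consider

$$D_r=\Big\{\tfrac12n+\sum_{i=1}^p\alpha_in_{k_i}\ \Big|\ 0\le\alpha_i\le\frac\kappa{8p}\Big\}\subseteq N_J .$$

For $k\in J$ and $y\in C_J$, (14) gives $\langle n_k,y-y^{j_r}\rangle\ge\langle n_k,y^k-y^{j_r}\rangle\ge-|J|$. Hence

$$\langle n',y-y^{j_r}\rangle\ge\frac\kappa8|J_r|\qquad(n'\in D_r,\ y\in C_{J_r}).\tag{15}$$

The parallelepiped $\Pi D_r$ lies in the unit ball of $V$ and has $p$-dimensional volume at least $(\kappa\eta/(16p))^p$. That ball has volume at most $2^p$, so $\Pi D_r$ fills at least a fraction $\lambda$ of it.

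*Step 3: one direction serves many pieces.* By averaging over the ball, there is $v\in V$ with

$$\sum_{r:\ v\in\Pi D_r}|J_r|\ge\lambda\sum_r|J_r|\ge\frac\lambda2|I|.$$

List these indices as $r_1<\dots<r_t$. Put $Y_i=y^{j_{r_i}}$ and choose $n_i'\in D_{r_i}$ with $\Pi n_i'=v$. Every element of $N_I$ is within $\eta_p$ of $V$, so $\|n_i'-n_t'\|\le2\eta_p$. Also $Y_{i+1}\in C_{J_{r_i}}$ and $\sum_{i<t}\|Y_{i+1}-Y_i\|\le|I|$. For $y\in C_I$, (15) now gives

$$\begin{aligned}
\langle n_t',y-Y_1\rangle&=\langle n'_t,y-Y_t\rangle+\sum_{i<t}\langle n_t',Y_{i+1}-Y_i\rangle\\
&\ge\frac\kappa8\sum_{i=1}^t|J_{r_i}|-2\eta_p|I|\ \ge\ \kappa_p|I| .
\end{aligned}$$

This proves the claim. Every interval is $d$-flat, so every interval is $\kappa_d$-good.

*Step 4: conclusion.* Suppose that the total length is infinite. Split the indices into consecutive intervals $I_1,I_2,\dots$ with $|I_s|\ge s+\|y^{\min I_s}\|$. Goodness provides a point $w_s=y^j$, with $j\in I_s$, such that

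$$\operatorname{dist}(w_s,C_{I_s})\ge\kappa_d|I_s|\ge\tfrac{\kappa_d}2\|w_s\|.$$

Since $0\in C_{I_s}$, we have $\|w_s\|\ge\kappa_ds$. Pass to a subsequence along which $\|w_s\|$ increases. For $s<s'$ in this subsequence, $C_{I_s}$ contains $0$ and $w_{s'}$, and hence contains $\|w_s\|\,w_{s'}/\|w_{s'}\|$. Therefore

$$\Big\|\frac{w_s}{\|w_s\|}-\frac{w_{s'}}{\|w_{s'}\|}\Big\|\ge\frac{\kappa_d}2 .$$

This contradicts compactness of the unit sphere. ∎

### Proof of Lemma 1.2

Define

$$\Phi(q,s)=\phi(q)+s^2,\qquad y^k=\big(q^k,(-1)^ks_k\big),\qquad C_k=\{\Phi\le\Phi(y^k)\},\qquad t_k=s_k+s_{k+1}.$$

The sets $C_k$ are closed and convex, are nested by (4), and contain the minimizers of $\Phi$. The alternating signs and (5) give

$$t_k\le\|\Delta y^k\|\le(b+1)t_k .$$

By (5) there is also $v^k\in\partial\Phi(y^k)$ with $\|v^k\|\le(b+2)t_k$. For $y\in C_{k+1}$, (4) yields

$$at_k^2\le\Phi(y^k)-\Phi(y)\le\langle v^k,y^k-y\rangle\le(b+2)t_k\|y^k-y\|.$$

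Hence $\operatorname{dist}(y^k,C_{k+1})\ge\frac a{(b+1)(b+2)}\|\Delta y^k\|$, which also holds trivially if $t_k=0$. Lemma 1.1 gives $\sum_kt_k\le\sum_k\|\Delta y^k\|<\infty$. ∎
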